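\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\paraskip}[1]{\medskip\noindent{\bf\em #1}\ }
\newcommand{\slab}{\operatorname{slab}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}

\title{Reducing Straight Skeletons to Motorcycle Graphs\\ with Two Sweeps and One Merge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers showed that, once the motorcycle graph is known, the straight skeleton can be computed in $O(n\log n)$ time for a (weakly) simple polygon and in $O(n(\log n)\log m)$ time for a planar straight line graph with $m$ connected components. We give a short proof by a different algorithm, which consists of two plane sweeps and a single merge. The algorithm is deterministic, treats polygons and graphs alike, and does not require general position. It takes $O(n\log n)$ time and $O(n)$ space on every input, so it also removes the factor $\log m$.
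\end{abstract}

\begin{keyword}
Computational geometry\sep Straight skeletons\sep Motorcycle graphs\sep Plane sweep
\end{keyword}

\end{frontmatter}

\section{Introduction}

When the edges of a polygon move inward at unit speed, each staying parallel to itself, the vertices draw a plane graph called the straight skeleton \cite{AAAG}. The same process applies to any planar straight line graph (PSLG) \cite{AA}, and it is used to compute offsets and to design roofs and terrains. The fastest known algorithms have two stages. The first computes the motorcycle graph \cite{EE}, which records how the reflex vertices block each other. The second, the \emph{reduction}, builds the skeleton from that graph. Bowers \cite{Bowers} gave a reduction that takes $O(n\log n)$ time and $O(n)$ space for (weakly) simple polygons, and $O(n(\log n)\log m)$ time and $O(n\log m)$ space for PSLGs with $m$ components. We prove the following statement, which contains both results.

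\begin{theorem}[Main Result]\label{thm:main}
Given its induced motorcycle graph, the straight skeleton of a (weakly) simple polygon or of a PSLG with $n$ vertices can be computed deterministically in $O(n\log n)$ time and $O(n)$ space. The input may be degenerate and may have any number of components.
\end{theorem}

Computing the straight skeleton of a PSLG from scratch takes $\Omega(n\log n)$ time \cite{EE}, so for PSLGs any further asymptotic gain must come from the first stage.

\paraskip{Overview.} The skeleton is the projection of a roof, and the roof is the lower envelope of one slab per edge. A sweep can follow a face of the roof if it knows where the face begins. In general it does not, because a face may first meet the sweep at an unknown point. We therefore cut each slab through the midpoint of its edge, and color the right half red and the left half blue. Every red half-face can be reached from its midpoint by paths along which $z+x$ increases. One sweep in order of $z+x$, which ignores the blue halves, thus finds non-overlapping regions that contain the red half-faces (Sections~\ref{sec:covers} and~\ref{sec:sweep}). A sweep in order of $z-x$ does the same for blue. It remains to trace the curves where red meets blue. The same monotonicity shows that all these curves can be reached from the input or from infinity (Section~\ref{sec:merge}).

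\paraskip{Related Work.} The description of the roof by slabs is due to Cheng and Vigneron \cite{CV}, and to Huber and Held \cite{HH11,HH12} for degenerate inputs and PSLGs. It is the starting point of the earlier reductions and of ours. For polygons with $h$ holes and $r$ reflex vertices, the reduction in \cite{CV} takes $O(n\sqrt{h+1}\log^2n)$ expected time, and that of Cheng, Mencel and Vigneron \cite{CMV} takes $O(n(\log n)\log r)$ time. Aurenhammer and Steinkogler \cite{AS} give a randomized reduction whose cost depends on a decomposition depth of the motorcycle graph. For the first stage see \cite{EE,VY}.

The closest work is that of Bowers \cite{Bowers}. He recursively merges self-intersecting ``partial roofs'' of boundary chains, cuts PSLGs into simple cells by a second recursion adapted from \cite{CMV}, and adds further procedures for degenerate inputs. We need none of these constructions, and we use no lemma of \cite{Bowers} or \cite{CMV}. We do borrow two of his ideas: an intermediate face only has to \emph{contain} the true one, and cutting it along its slope makes a walk across it cheap. Biedl et al.\ \cite{BHHKP} compute two terrains and merge them once in the special case of monotone polygons. Sweeping by $z+x$ is Fortune's device for Voronoi diagrams \cite{Fortune}, and motorcycles that all drive to the right were already known to admit a plane sweep \cite{EE}. Tracing a merge curve from known starting points goes back to Shamos and Hoey \cite{SH} and Kirkpatrick \cite{Kirk}. What we add is the coloring, a sweep that tolerates surplus parts of slabs, and the supply of starting points in Lemma~\ref{lem:start}.

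\section{Preliminary Terms}\label{sec:prelim}

\paraskip{Straight skeletons.} Let $\Omega$ be the interior of the polygon or the complement of the PSLG. Walking around the boundary of $\Omega$ gives $O(n)$ \emph{base edges}, each with $\Omega$ on a designated side. Where a walk turns around the free end of an edge, a base edge of length zero is inserted at right angles to that edge. The \emph{wavefront} starts at the base edges and moves into $\Omega$ at unit speed. Its vertices trace the straight skeleton.

\paraskip{The roof model.} Let $h(x,y)$ be the time at which the wavefront reaches $(x,y)\in\Omega$, and put $h=0$ outside $\Omega$. The \emph{roof} is the graph of $h$ over the closure of $\Omega$. Its edges, other than the base edges, project to the skeleton. The \emph{slope vector} of a base edge $e$ is $\vec S_e=(\nu,1)$, where $\nu$ is the unit normal of $e$ that points into $\Omega$. The \emph{plane of $e$} contains $e$ and is parallel to $\vec S_e$, and its lines in this direction are \emph{slope lines}. We use two standard facts \cite{AAAG,AA}.
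\begin{itemize}
\item[(R1)] The function $h$ is continuous. The roof has $O(n)$ vertices and edges, and one face $f(e)$ for each base edge $e$. This face is a closed, possibly unbounded polygon that rises from $e$ in the plane of $e$. Its interior is connected and meets each slope line in an interval.
\item[(R2)] An edge between two coplanar faces lies on a slope line. (A vertex between collinear wavefront edges moves at right angles to them.)
\end{itemize}
All faces have slope $1$, so $h$ is $1$-Lipschitz on the whole plane.

\paraskip{Motorcycle graphs.} Each reflex vertex of the initial wavefront launches a motorcycle with the velocity of that vertex. The two base edges at the vertex are its \emph{arms}. A motorcycle stops when it meets a track or the boundary of $\Omega$. As in \cite{Bowers}, we follow Huber and Held \cite{HH11,HH12}: motorcycles that crash at the same place and time may launch one new motorcycle, which inherits its arms from them. There are $O(n)$ tracks, and no two cross or overlap. Lifted to ${\bf R}^3$ with time as height, a track lies in the planes of both its arms.

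\paraskip{Slabs.} The \emph{border} of $e$ consists of $e$ and the lifted tracks that have $e$ as an arm. These tracks form at most two chains, one from each end of $e$, which rise and never move back toward the slope line through the midpoint of $e$. The slab $\slab(e)$ is the union of the rays with direction $\vec S_e$ that start on the border. The slabs can be read off the motorcycle graph in linear time. The roof is their lower envelope, in the following sense \cite{CV,HH11,HH12}.
\begin{itemize}
\item[(R3)] No point of a slab lies below the graph of $h$, and $f(e)\subseteq\slab(e)$ for every $e$.
\end{itemize}

\paraskip{Assumptions and tools.} We work on a real RAM, and rotate the input so that no base edge is parallel to the $y$-axis. Given $k$ non-crossing segments or rays, a plane sweep finds their planar subdivision, its trapezoidal decomposition, or their lower envelope in $O(k\log k)$ time and $O(k)$ space \cite{BCKO}. Within the same bounds the subdivision can be prepared for point location in $O(\log k)$ time \cite{ST}. We sometimes compute with a positive infinitesimal $\eps$. Each test is then the sign of a polynomial in $\eps$ of bounded degree and takes constant time, and the computation agrees with the ordinary one for every sufficiently small real $\eps>0$.

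\section{Covers for the red and blue half-faces}\label{sec:covers}

\paraskip{Half-slabs.} Let $\vec E_e$ be the unit vector along $e$ with positive $x$-coordinate. The slope line through the midpoint of $e$ cuts $\slab(e)$ into two \emph{half-slabs} and $f(e)$ into two \emph{half-faces}. The midpoint is their \emph{origin}. The halves into which $\vec E_e$ points are \emph{red} and the others are \emph{blue}. By (R1), a half-face contains its origin and has a connected interior. The reflection $x\mapsto -x$ exchanges the colors, so we mostly speak of red.

Put $u=z+x$. Since $e$ is not parallel to the $y$-axis, $|\nu_x|<1$, and so
\begin{equation}\label{eq:mono}
\text{$u$ strictly increases in the directions $\vec E_e$ and $\vec S_e$.}
\end{equation}
A red half-slab lies in the quadrant that these two vectors span at its origin. Thus the origin is its unique point of smallest $u$.

\paraskip{Strips.} The slope lines through the vertices of the border cut the half-slabs into $O(n)$ convex \emph{strips}. A strip $s$ of $\slab(e)$ is the union of the slope rays from one segment or ray, its \emph{bottom}. The \emph{foot} of a point of $s$ is the start of its ray. The \emph{true part} $F(s)$ is the interior of $s\cap f(e)$ in the plane of $e$, and may be empty. Let $c$ be the end of the bottom nearer to the origin, and let $\vec D$ be the direction of the bottom from $c$. If $s$ is red, then $u$ strictly increases along $\vec D$, by \eqref{eq:mono}. The \emph{seed} of $s$ is the point $c+\eps\vec D+\eps^2\vec S_e$.

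\paraskip{Sight lines.} A \emph{vertical}, \emph{red} or \emph{blue sight line} is a line with direction $(0,0,1)$, $(-1,0,1)$ or $(1,0,1)$, respectively. Every linear piece of $h$ has $|\partial h/\partial x|<1$, so $z-h(x,y)$ strictly increases up a sight line. Hence a sight line meets the roof at most once, and by (R3) it meets no slab below that point. The \emph{red image} of a point is its projection $\pi(x,y,z)=(u,y)$ along the red sight lines. The map $\pi$ is injective on the roof and on the plane of each base edge. The \emph{blue image} is $(z-x,y)$.

Suppose a sight line passes through the interiors of distinct strips $s$ and $t$. We say that $s$ \emph{beats} $t$ on this line if the line meets $s$ at a lower point than $t$, or if the strips are coplanar and the common point has a lower foot in $s$ than in $t$. The bottoms of coplanar strips neither cross nor overlap, so one of two coplanar strips beats the other throughout their overlap.

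\begin{lemma}[True parts]\label{lem:true}
Let $s$ be a strip of $\slab(e)$ and let $p\in F(s)$.
\begin{itemize}
\item[(a)] No strip beats $s$ on a sight line through $p$.
\item[(b)] For all small $\eps>0$, a path in $F(s)$ leads from the seed of $s$ to $p$, first in direction $\vec D$ and then in direction $\vec S_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $p$ \emph{generic} if its slope line contains no vertex of the roof. We claim that if $p$ is generic and has foot $q$ in a strip $t$ coplanar with $s$, then the segment $qp$ lies in $f(e)$. By (R3) the segment is nowhere below the graph of $h$. It is nowhere above it, because it descends from the roof with slope $1$ and $h$ is $1$-Lipschitz. So it lies on the roof. A face containing a piece of it has slope vector $\vec S_e$ and is therefore coplanar with $f(e)$. By (R2) and genericity, the segment cannot pass from one such face to another. This proves the claim.

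(a) By (R3), only a strip $t$ coplanar with $s$ could beat $s$. It would also do so at all nearby points, so we may take $p$ generic. The foot of $p$ in $t$ then lies in $f(e)\subseteq\slab(e)$. It cannot be lower than the foot in $s$, which is on the border of $e$.

(b) Apply the claim with $t=s$ and take closures. It follows that each slope line meeting $F(s)$ does so in an open interval that starts at the bottom of $s$. Write $p=c+a\vec D+b\vec S_e$. The interior of $f(e)$ is connected and meets the slope line through the origin, so $F(s)$ meets the slope line through $c+a'\vec D$ for every $a'\in(0,a]$. As $F(s)$ is open and polygonal, there is a $\kappa>0$ such that it contains $c+a'\vec D+b'\vec S_e$ whenever $0<a'\le a$ and $0<b'<\kappa a'$. Any $\eps<\min(\kappa,a,\sqrt b)$ will do.
\end{proof}

\paraskip{Cover: definition.} A \emph{red cover} is a set of $O(n)$ \emph{tiles}. Each tile is a closed, possibly unbounded trapezoid or triangle in one red strip, and the following properties hold.
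\begin{itemize}
\item[(C1)] The tiles of each red strip $s$ cover $F(s)$.
\item[(C2)] The red images of the tiles have disjoint interiors.
\item[(C3)] Two tiles of the same half-slab can share a segment only along a slope line.
\end{itemize}
A \emph{blue cover} is defined symmetrically. Tiles may extend far beyond the true parts.

\section{Computing a cover by a plane sweep}\label{sec:sweep}

\paraskip{Comparing two strips.} In this section all strips are red, and we work in the $(u,y)$-plane. Let $W(s,t)$ be the interior of $\pi(s)$, minus the closure of the set over which $t$ beats $s$. This is an open polygonal set of constant complexity. We have
\begin{equation}\label{eq:W}
\pi(F(s))\subseteq W(s,t)\qquad\text{and}\qquad W(s,t)\cap W(t,s)=\emptyset .
\end{equation}
The inclusion follows from Lemma~\ref{lem:true}(a), since $\pi(F(s))$ is open. The disjointness holds because, off a line, one of the two strips beats the other wherever their images overlap.

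A \emph{path} will mean the graph of a continuous function $y(u)$, traversed from left to right. A \emph{true path} of $s$ is a path in $\pi(F(s))$ that starts at the image of the seed. By Lemma~\ref{lem:true}(b), each point of $\pi(F(s))$ lies on a true path once $\eps$ is small.

\paraskip{Procedure.} We sweep a line $u=\text{const}$ to the right and maintain a list of \emph{arcs}, ordered by $y$. An arc has a strip as its \emph{label} and two functions $\lo$ and $\hi$. Its \emph{section} at position $u$ is the closed interval $[\lo(u),\hi(u)]$. Consecutive arcs have different labels. At each end of the list is a sentinel $t$, for which $W(s,t)$ is the interior of $\pi(s)$.

When the line arrives at an event, we freeze the sections at their limits from the left. All events at that position, in any order, work with the frozen sections. There are two kinds.
\begin{itemize}
\item \emph{Birth.} The line reaches the image $p$ of the seed of $s$. If $p$ lies in the section of an arc, split one such arc at $p$ into two new arcs with the same label. Insert an arc with label $s$ and section $\{p\}$ between them, or else in the gap that contains $p$.
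\item \emph{Death.} The line reaches the infimum of the positions ahead at which an arc has $\lo>\hi$. Delete the arc. If its two neighbors have the same label, join them into one new arc, whose section is the smallest interval containing both of theirs.
\end{itemize}
After each event we \emph{separate} every pair of arcs that has just become consecutive, including all pairs that involve a new arc. Let $A$ precede $B$, with labels $s$ and $t$. Let $X$ be the union of the paths in $W(s,t)$ that start in the section of $A$, and let $Y$ be the union of the paths in $W(t,s)$ that start in the section of $B$. For positions $u$ ahead of the line, set
\[
\hi_A(u)=\sup\{y:(u,y)\in X\},\qquad \lo_B(u)=\inf\{y:(u,y)\in Y\},
\]
where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. The output is the region swept by each section, marked with the label of its arc.

\paraskip{Correctness.} The sweep has two invariants.

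\begin{lemma}\label{lem:inv}
The sections are ordered like their arcs and overlap at most in endpoints. Every true path of $s$ stays in the sections of arcs labeled $s$.
\end{lemma}

\begin{proof}
When $A$ and $B$ are separated, a path of $X$ starts no higher than a path of $Y$. By \eqref{eq:W} the two paths never meet, so $\hi_A\le\lo_B$. Each arc has $\lo\le\hi$ until it dies. This gives the order between events, and limits, births and deaths preserve it.

A true path of $s$ starts in the section created at the birth of $s$. If it is in the section of $A$ when $A$ is separated from a neighbor labeled $t$, then by \eqref{eq:W} the rest of it lies in $W(s,t)$. It therefore stays below the new $\hi_A$, or above the new $\lo_A$, as the case may be. So the path remains in the section of $A$, and $A$ cannot die before the path ends. A split or a join hands the path to a new arc with the same label.
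\end{proof}

\paraskip{Running time.} A separation takes constant time. Indeed, the lines $u=\text{const}$ through the vertices of $W(s,t)$ cut its part ahead of the sweep line into $O(1)$ trapezoids. Each is reached entirely or not at all, so $X$ can be found from left to right, and likewise $Y$. Thus $\lo$ and $\hi$ have $O(1)$ linear pieces, each on an edge of a set $W$.

A birth lengthens the list by at most two and a death shortens it, so there are $O(n)$ events. Each causes $O(1)$ separations, and $O(1)$ operations on a balanced search tree of arcs and a priority queue of events. Between two changes to its functions an arc sweeps $O(1)$ trapezoids, so the output consists of $O(n)$ trapezoids.

\begin{lemma}[Covers]\label{lem:cover}
A red cover and a blue cover can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Run the sweep with $\eps$ infinitesimal. By Lemma~\ref{lem:inv} the output trapezoids have disjoint interiors. Those labeled $s$ lie in $\pi(s)$, which is convex, and they cover any given point of $\pi(F(s))$ for all small $\eps$. Only their sides parallel to the sweep line depend on $\eps$, and these converge as $\eps\to0$. Set $\eps=0$ and discard the trapezoids of zero area. The remaining ones are closed and finite in number, so they still cover the open set $\pi(F(s))$, and their interiors are still disjoint.

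For each $s$, lift the union of its trapezoids to $s$ and compute the trapezoidal decomposition of this union in direction $\vec S_e$. This gives $O(n)$ tiles in all, and they satisfy (C1)--(C3). The blue case is symmetric.
\end{proof}

\section{Merging the two covers}\label{sec:merge}

\paraskip{Seams.} From now on we regard the roof as subdivided into half-faces. It still has $O(n)$ vertices and edges. A \emph{seam} is an edge, other than a base edge, between a red and a blue half-face. Call a seam \emph{initial} if it is unbounded or has an end at height zero. Those of the second kind are known from the input: each rises from an origin, or is traced by a vertex of the initial wavefront. The next lemma shows that the initial seams lead to all the others.

\begin{lemma}[Starting points]\label{lem:start}
Every seam is connected to an initial seam by seams that meet at vertices of positive height.
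\end{lemma}

\begin{proof}
Otherwise some connected component $Z$ of the graph of seams is bounded and has all its vertices at positive height. Project everything vertically. The color changes an even number of times around each vertex of $Z$, so $Z$ has a cycle and hence a bounded face $D$. The boundary of $D$ is one closed walk, and no seam enters $D$ from it. So the half-faces that line this boundary on the inside all have the same color, say red.

Let $p$ minimize $x+h(x,y)$ over the closure of $D$. This function strictly increases with $x$, so $p$ lies on the boundary of $D$, and thus on one of these red half-faces. The interior of that half-face is connected and avoids $Z$, so its origin lies in the closure of $D$. The origin has height zero and so differs from $p$. By \eqref{eq:mono} it has a smaller value of $x+h$, a contradiction.
\end{proof}

\paraskip{Probing a point.} The red images of the red tiles form a planar subdivision of size $O(n)$, the \emph{red map}. Its \emph{cells} are its vertices, open edges and open faces. The \emph{blue map} is defined likewise, and we prepare both for point location. For a point $p$ of the roof, let $d(p)$ count the tiles whose image contains the image of $p$ in the map of their own color.

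\begin{lemma}[Probes]\label{lem:probe}
Given a point $p$ of the roof at positive height, the pieces of seams that leave $p$ can be found in $O(\log n+d(p)\log d(p))$ time. The unbounded seams can be found in $O(n\log n)$ time. Both take $O(n)$ space.
\end{lemma}

\begin{proof}
Find the $d(p)$ tiles by point location. By (C1) they cover the roof near $p$. Let $Q$ be the boundary of the axis-parallel square of side $\eps$ centered below $p$. By Lemma~\ref{lem:true}(a), the half-faces over $Q$ are given by the lower envelope of these tiles, with ties settled by the rule for beating. No side of $Q$ lies along the projection of an edge, since $\eps$ is infinitesimal. Over one side, the tiles of one color give segments with disjoint interiors, by (C2). Compute the lower envelope for each color by a plane sweep, and merge the two in linear time. Each change of color marks a seam. It also tells us the two half-faces of the seam, and hence its line: the intersection of their planes, or else a slope line.

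Unbounded seams occur only for PSLGs. To find them, do the same with all tiles and a square of side $1/\eps$ around a fixed point.
\end{proof}

\paraskip{Procedure.} We trace the seams in \emph{steps}, starting with one step along each initial seam, from height zero or from the large square. A step moves along the line $\ell$ of a seam. By point location, find the cells $c_r$ and $c_b$ that its red and blue images enter. Each is an open edge or the interior of the image of a tile. Let $T$ be the set of at most four tiles whose images contain $c_r$ or $c_b$ in their respective maps. Advance along $\ell$ until
\begin{itemize}
\item[(i)] the red image leaves $c_r$, the blue image leaves $c_b$, or the height becomes zero; or
\item[(ii)] $\ell$ crosses the plane of a tile of $T$.
\end{itemize}
The first such point after the start, if there is one, is found in constant time and is called a \emph{stop}. We keep the stops in a balanced search tree. At each new stop of positive height we probe, and start a step along every piece of seam that leaves it.

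\paraskip{Correctness.} We must check that a step cannot overlook a vertex.

\begin{lemma}\label{lem:step}
No step runs past the end of its seam, and every seam is traced.
\end{lemma}

\begin{proof}
Suppose a step passes through the end $q$ of its seam without stopping. By (i), $q$ has positive height and every tile containing $q$ belongs to $T$. By (ii), the plane of such a tile contains $\ell$. Near $q$ the tile is therefore a plane, or a half-plane bounded by $\ell$. So the lower envelope of these tiles, ties included, is invariant near $q$ under translation along $\ell$. By (C1) and Lemma~\ref{lem:true}(a), this envelope gives the half-faces near $q$. Hence the seam continues through $q$, a contradiction. The second assertion now follows from Lemmas~\ref{lem:start} and~\ref{lem:probe}.
\end{proof}

\paraskip{Running time.} The cost is governed by the number of stops.

\begin{lemma}\label{lem:stops}
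There are $O(n)$ stops, and the sum of $d(p)$ over all stops is $O(n)$.
\end{lemma}

\begin{proof}
Mark the ends of the seams, the points of seams whose red or blue image is a vertex of the corresponding map, and the points where the image of a seam crosses an open edge of a map. There are $O(n)$ marks of the first two kinds, because both projections are injective on the roof.

Suppose the red image of a seam crosses an open edge $g$ of the red map. The image of the red half-face along this seam extends to both sides of $g$. By (C1) and (C2), both tiles at $g$ belong to the half-slab of this half-face, so by (C3) $g$ is the image of a segment of one of its slope lines. By (R1), a slope line enters and leaves the half-face at most once. So $g$ is crossed at most twice, and the same holds in the blue map.

The marks thus cut the seams into $O(n)$ pieces. Along one piece $c_r$ and $c_b$ do not change, so it contains at most four stops, all of type (ii). Finally, $d(p)\le4$ unless an image of $p$ is a vertex of a map, in which case we add the degree of that vertex. Each vertex of a map is the image of at most one stop.
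\end{proof}

A stop $p$ starts $O(d(p))$ steps, and a step takes $O(\log n)$ time. By Lemmas~\ref{lem:probe}--\ref{lem:stops}, we obtain all seams, each with its two half-faces, in $O(n\log n)$ time and $O(n)$ space.

\paraskip{Proof of the Main Theorem.} Compute the two covers by Lemma~\ref{lem:cover} and trace the seams. Let $f$ be a half-face, and let $K$ be the union of the tiles of its half-slab. Then $f\subseteq K$ by (C1). Each edge of $f$ is a seam, lies on a base edge, or is shared with another half-face of the same color. In the last two cases it lies on the boundary of $K$: a base edge bounds the slab, and the other half-face is covered by tiles whose images avoid the interior of the image of $K$, by (C1) and (C2).

Consequently the interior of $f$ is one of the regions into which the seams of $f$ cut the interior of $K$. By Lemma~\ref{lem:true}(b), it is the region containing the seed of the strip at the origin. One plane sweep per half-slab extracts these regions. Join the two halves of each face and project the faces to the $xy$-plane. A last sweep links their boundaries into the straight skeleton. The total size of all these objects is $O(n)$, so this takes $O(n\log n)$ time and $O(n)$ space. \qed

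\section{Degenerate inputs}

The proof has made no assumption of general position, and we note where the usual special cases went. Simultaneous crashes only give a half-slab more strips. Overlapping coplanar slabs are handled by the comparison of feet in Lemma~\ref{lem:true}(a). Coinciding events in the sweep need no care, because sections are closed and may be single points, while the sets $W$ are open. A vertex of the roof of any degree is handled by one probe. The topology of $\Omega$ is never used, so weakly simple polygons, holes and disconnected graphs need no separate treatment.

\section{Conclusion}

Two sweeps and one merge reduce the straight skeleton of any polygon or PSLG to its motorcycle graph in $O(n\log n)$ time and linear space. We do not know whether the reduction can be done in linear time for simple polygons. The complexity of the motorcycle graph itself also remains open.

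\end{document}
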